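\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\tR}{\widetilde R}
\newcommand{\tPsi}{\widetilde\Psi}

\begin{document}
\title[The slalom formula for Kazhdan-Lusztig polynomials]
{A short proof of the slalom formula\\ for Kazhdan-Lusztig polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brenti and Caselli expressed the Kazhdan-Lusztig polynomials of an arbitrary
Coxeter group in terms of paths in the Bruhat graph and of lattice paths called
slaloms. We give a short proof of their formula, using only the definition of
these polynomials and Dyer's theorem on increasing paths. The main point is that
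the basis behind the formula factors into explicit polynomials in $a+b$ and
$a^2+b^2$, each of which counts one stretch of a slalom.
\end{abstract}

\maketitle

\section{Introduction}

Kazhdan and Lusztig \cite{KL} attached a polynomial $P_{u,v}(q)$ to each pair of
elements of a Coxeter group $W$. For Weyl groups these polynomials govern the
composition factors of Verma modules and the local intersection cohomology of
Schubert varieties (see \cite[Chap.~5]{BjBr} and its references). They are
defined by a recursion, which has been solved in several ways. Brenti \cite{Br}
gave a formula in terms of the paths from $u$ to $v$ in the Bruhat graph, counted
according to their descents. Billera and Brenti \cite{BB} encoded these counts in
the complete $cd$-index, and obtained a formula whose number of terms grows like
the Fibonacci numbers. Brenti and Caselli \cite[Theorem~5.1]{BC} then found a
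formula of the same size in which all the ingredients are combinatorial. It pairs
the number of Bruhat paths having a sparse descent string $T$ with a polynomial
that enumerates the so-called $T$-slaloms.

The only proof of this formula known to us is the one in \cite[\S\S3--5]{BC}. It
characterizes the peak algebra by a dual form of the Bayer-Billera relations,
checks these relations for a family of quasisymmetric functions, and inserts the
resulting basis into Brenti's formula. The signed sum that comes out is reduced to
slaloms by a vanishing criterion from \cite{Br}, two sign-reversing involutions,
a parity analysis and a further symmetry.

Here we give a much shorter proof. We keep the plan of Brenti and Caselli, which
is to expand in the basis dual to the sparse descent strings, but we write this
basis as a product. Working modulo $b^2$, one sees at once that the product has
the required duality. Letting it act on Laurent polynomials, one sees that it
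builds a slalom factor by factor, with the correct sign. No quasisymmetric
functions, Bayer-Billera relations or sign-reversing involutions are needed.

The product form and its evaluation are the contribution of this paper. Two
auxiliary statements are known, and we prove them as well. The existence of the
complete $cd$-index (Proposition~\ref{cd}) is due to Billera and Brenti \cite{BB};
the argument given is that of Ehrenborg and Readdy \cite[\S4]{ER}, which follows
Stanley \cite{St}. Proposition~\ref{action} is an operator form of Brenti's formula
(\cite{Br}, \cite[Theorem~5.5.7]{BjBr}). The idea of substituting operators into a
$cd$-index comes from the work on toric $h$-vectors of Bayer and Ehrenborg
\cite{BE}, Lee \cite{Lee} and Hetyei \cite{He}. The last of these is the closest
to \S4, as it also uses truncated Laurent polynomials and reflected lattice paths.

In \S2 we fix notation and state the two results that we quote. In \S3 we
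construct the basis (Theorem~\ref{basis}). In \S4 we state and prove the formula
(Theorem~\ref{main}).

\section{Preliminaries}

For integers $i\le j$ we write $[i,j]=\{i,i+1,\dots,j\}$, and $[n]=\{1,\dots,n\}$.
We put $\chi_{\mathrm{even}}(n)=1$ for $n$ even and $\chi_{\mathrm{even}}(n)=0$ for
$n$ odd. Let $\two^*$ be the set of finite strings of $0$'s and $1$'s, including
the empty string $\varepsilon$. The length of $E\in\two^*$ is $\ell(E)$, and
$S(E)=\{i:E_i=1\}$. A string is \emph{sparse} if it is a concatenation of copies of
$0$ and $01$, that is, if every $1$ is immediately preceded by a $0$. The sparse
strings form the set $\two^*_s$.

Let $(W,S)$ be any Coxeter system, with length function $\ell$ and Bruhat order
$\le$, and put $\ell(u,v)=\ell(v)-\ell(u)$. Our reference for these notions is
\cite{BjBr}. The \emph{Bruhat graph} has an edge $w\to\tau w$, labelled $\tau$,
whenever $\tau$ is a reflection and $\ell(w)<\ell(\tau w)$. Fix a reflection
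ordering $\prec$ \cite[\S5.2]{BjBr}; its reverse is also a reflection ordering.
A directed path with labels $\tau_1,\dots,\tau_n$ has a \emph{descent} at
$i\in[n-1]$ if $\tau_i\succ\tau_{i+1}$, and is \emph{increasing} if it has no
descents. As in \cite{BC}, its \emph{descent string} $E$, of length $n-1$, is read
from the end of the path: $E_{n-i}=1$ if and only if there is a descent at $i$. We
write $b(u,v)_E$ for the number of paths from $u$ to $v$ with descent string $E$.

For $u\le v$ let $R_{u,v}$ be the $R$-polynomial, and let $\tR_{u,v}$ be the
polynomial such that
$R_{u,v}(q)=q^{\ell(u,v)/2}\,\tR_{u,v}(q^{1/2}-q^{-1/2})$
\cite[Proposition~5.3.1]{BjBr}. We quote two results. The first is the definition
of the Kazhdan-Lusztig polynomials (\cite{KL}, \cite[Theorem~5.1.4]{BjBr}).

\begin{thm}\label{KLdef}
There is a unique family of polynomials $P_{u,v}\in\Z[q]$, for $u\le v$, such that
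$P_{u,u}=1$, $\deg P_{u,v}<\ell(u,v)/2$ if $u<v$, and
\begin{equation}\label{KLrec}
q^{\ell(u,v)}P_{u,v}(q^{-1})=\sum_{u\le w\le v}R_{u,w}(q)\,P_{w,v}(q).
\end{equation}
\end{thm}

The second is due to Dyer (\cite{Dy}, \cite[Theorem~5.3.4]{BjBr}). It holds whether
edges are labelled by left or by right multiplication, since
$\tR_{u,v}=\tR_{u^{-1},v^{-1}}$.

\begin{thm}\label{Dyer}
For every reflection ordering, the coefficient of $q^n$ in $\tR_{u,v}(q)$ is the
number of increasing paths of length $n$ from $u$ to $v$.
\end{thm}

In particular $K_{u,v}(q)=\tR_{u,v}(q)/q$ is a polynomial when $u<v$.

Let $\mathcal A=\Q\langle a,b\rangle$ be the free algebra on $a$ and $b$, and let
$\mathcal C$ be the subalgebra generated by
\[
c=a+b\qquad\text{and}\qquad g=a^2+b^2 .
\]
Since $ab+ba=c^2-g$, this is the usual algebra of $cd$-polynomials. It contains
$(a-b)^2=2g-c^2$. For $E\in\two^*$ let $m(E)$ be the monomial obtained by reversing
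$E$ and replacing $0$ by $a$ and $1$ by $b$. Thus the $i$-th letter in the monomial
of a path is $b$ exactly when the path has a descent at $i$. For $u<v$, the
\emph{complete $cd$-index} is
\[
\tPsi_{u,v}=\sum_{E\in\two^*}b(u,v)_E\,m(E).
\]

\begin{prop}\label{cd}
If $u<v$, then
\begin{equation}\label{Psirec}
\tPsi_{u,v}=K_{u,v}(a-b)+\sum_{u<w<v}K_{u,w}(a-b)\;b\;\tPsi_{w,v},
\end{equation}
and $\tPsi_{u,v}\in\mathcal C$.
\end{prop}

\begin{proof}
In the monomial of each path write every $a$ as $(a-b)+b$, and expand. This gives a
sum over paths with a set of marked interior vertices that includes all the
descents. A marked vertex contributes $b$, and an unmarked one contributes $a-b$.
A path with no marks is increasing. Any other path splits, at its first marked
vertex $w$, into an arbitrary increasing path from $u$ to $w$ and an arbitrary
marked path from $w$ to $v$. So \eqref{Psirec} follows from Theorem~\ref{Dyer}.

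Consecutive labels on a path are distinct, so reversing $\prec$ interchanges $a$
and $b$ in $\tPsi$. Hence \eqref{Psirec} also holds with $K(b-a)$ in place of
$K(a-b)$ and with $a$ in place of the middle factor $b$. Add the two recursions.
For $k$ even we have
\[
(a-b)^k+(b-a)^k=2(a-b)^k,\qquad (a-b)^kb+(b-a)^ka=(a-b)^kc,
\]
while for $k$ odd these two expressions equal $0$ and $-(a-b)^{k+1}$. All four lie
in $\mathcal C$, so $\tPsi_{u,v}\in\mathcal C$ by induction on $\ell(u,v)$.
\end{proof}

\section{A basis for the $cd$-polynomials}

In this section we show how to recover an element of $\mathcal C$ from the
coefficients of its sparse monomials. To do so we look for elements of $\mathcal C$
that imitate $a^k$ and $ba^{k-1}$ when $b^2$ is set to zero. Define
\[
H_{2i}=g^i,\quad H_{2i+1}=g^ic\quad(i\ge0),\qquad\qquad
G_k=cH_{k-1}-H_k\quad(k\ge1).
\]
Let $T$ be a sparse string of length $n-1$, with $S(T)=\{s_1<\dots<s_t\}$, and put
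$s_0=0$. Its monomial is
\[
m(T)=a^{n-1-s_t}\,(ba^{s_t-s_{t-1}-1})\cdots(ba^{s_1-s_0-1}),
\]
and we define correspondingly
\begin{equation}\label{DT}
D_T=H_{n-1-s_t}\,G_{s_t-s_{t-1}}\cdots G_{s_1-s_0}\in\mathcal C .
\end{equation}
For instance, $D_{01}=c^2-g$ and $D_{00100}=g(cg-gc)$.

\begin{thm}\label{basis}
The elements $D_T$, for $T\in\two^*_s$, form a basis of $\mathcal C$. If
$\Phi=\sum_{E\in\two^*}\beta_E\,m(E)$ lies in $\mathcal C$, then
$\Phi=\sum_{T\in\two^*_s}\beta_T\,D_T$.
\end{thm}

\begin{proof}
The monomials $m(E)$ with $E$ not sparse are those that contain $b^2$ or end in
$b$. They span a left ideal $I$ of $\mathcal A$, and we write $\equiv$ for
congruence modulo $I$. We have $gM\equiv a^2M$ for every monomial $M$. If $M$ is
$1$ or begins with $b$, then also $cM\equiv aM$, and therefore
\[
H_kM\equiv a^kM,\qquad G_kM\equiv(ca^{k-1}-a^k)M=ba^{k-1}M .
\]
The last monomial again begins with $b$. Applying the factors of \eqref{DT} to
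$M=1$, from right to left, we get
\[
D_T\equiv m(T).
\]
So the $D_T$ are linearly independent, and $D_T$ is homogeneous of degree
$\ell(T)$. The degree $k$ part of $\mathcal C$ is spanned by the words of degree $k$
in $c$ and $g$. These words correspond bijectively to the sparse strings of length
$k$, by $c\mapsto0$ and $g\mapsto01$. Hence the $D_T$ form a basis. The coefficients
of $\Phi$ in this basis are found by reducing modulo $I$.
\end{proof}

If the fundamental quasisymmetric function $L_E$ is identified with $m(E)$, then
Theorem~\ref{basis} is the expansion in \cite[Theorem~4.3]{BC}. Thus \eqref{DT} is
a factorization of the basis constructed there. We shall not use this remark.

\section{Kazhdan-Lusztig polynomials}

We now turn to the formula of Brenti and Caselli. A \emph{walk} is an
integer-valued function on an interval of integers whose consecutive values differ
by $\pm1$. Its number of down steps is denoted by $d_-$. A \emph{lattice path} of
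length $n$ is a walk $\Gamma$ on $[0,n]$ with $\Gamma(0)=0$.

Let $T$, $n$ and $s_0,\dots,s_t$ be as in \S3, and put $r_i=s_i+1$, so that $r_0=1$
and $r_t\le n$. A lattice path $\Gamma$ of length $n$ is a \emph{$T$-slalom} if
\begin{enumerate}
\item[(S1)] $\Gamma(r_i)\ne0$ for all $i\in[t]$;
\item[(S2)] for each $i\in[t]$, the restriction of $\Gamma$ to $[r_{i-1},s_i]$
crosses the line $y=-\frac12$ exactly once;
\item[(S3)] $\Gamma(h)\ge\chi_{\mathrm{even}}(n)$ for all $h\in[r_t,n]$.
\end{enumerate}
Since $\Gamma(n)\equiv n\pmod2$, condition (S3) implies $\Gamma(n)>0$. Let
$\mathcal{SL}(T)$ be the set of $T$-slaloms, and put
\[
\Omega_T(q)=(-1)^{s_1+\dots+s_t+t}\sum_{\Gamma\in\mathcal{SL}(T)}(-q)^{d_-(\Gamma)} .
\]

\begin{thm}[Brenti-Caselli]\label{main}
For every Coxeter system $(W,S)$ and all $u<v$ in $W$,
\[
P_{u,v}(q)=\sum_{T\in\two^*_s}b(u,v)_T\;q^{\frac{\ell(u,v)-\ell(T)-1}{2}}\;\Omega_T(q).
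\]
\end{thm}

We have corrected two slips in the arXiv text of \cite{BC}. The theorem is printed
there with $u\le v$, but for $u=v$ the sum is zero. Also, (S3) is printed with
$h>r_t$, which would give $\Omega_\varepsilon=1-q$ and fail when $\ell(u,v)=1$. The
proof and the worked examples in \cite{BC} use the slaloms defined above.

For the proof we let $\mathcal A$ act on Laurent polynomials, and compute the
action first of $\tPsi_{u,v}$ and then of $D_T$. Put
\[
x=q^{-1/2},\qquad z=x-x^{-1},\qquad p_{u,v}=q^{-\ell(u,v)/2}P_{u,v}(q).
\]
By the degree bound in Theorem~\ref{KLdef}, $p_{u,v}\in x\Z[x]$ if $u<v$. For
$F\in\Q[x,x^{-1}]$ let $\overline F(x)=F(x^{-1})$, and write $F=F_{\ge0}+F_{<0}$
according to the exponents of $x$. Since $\mathcal A$ is free, the rules
\[
a\cdot F=z\,F_{\ge0},\qquad b\cdot F=-z\,F_{<0}
\]
make $\Q[x,x^{-1}]$ a left $\mathcal A$-module. On it, $a-b$ acts as multiplication
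by $z$.

\begin{prop}\label{action}
If $u<v$, then $p_{u,v}-\overline{p_{u,v}}=\tPsi_{u,v}\cdot z$.
\end{prop}

\begin{proof}
Multiplying \eqref{KLrec} by $q^{-\ell(u,v)/2}$ and then replacing $x$ by $x^{-1}$
gives $p_{u,v}=\sum_{u\le w\le v}\tR_{u,w}(z)\,\overline{p_{w,v}}$. That is,
\[
p_{u,v}-\overline{p_{u,v}}=K_{u,v}(z)\,z+\sum_{u<w<v}K_{u,w}(z)\;z\,\overline{p_{w,v}} .
\]
For $w<v$ we have $z\,\overline{p_{w,v}}=b\cdot(p_{w,v}-\overline{p_{w,v}})$,
because $p_{w,v}\in x\Z[x]$. The claim now follows from \eqref{Psirec} by induction
on $\ell(u,v)$.
\end{proof}

A slalom is determined by its absolute value, as we show next. Let $\mathcal F(T)$
be the set of nonnegative lattice paths of length $n$ that satisfy (S1) and (S3)
and have a zero in $[r_{i-1},s_i]$ for each $i\in[t]$.

\begin{lem}\label{fold}
The map $\Gamma\mapsto|\Gamma|$ is a bijection from $\mathcal{SL}(T)$ to
$\mathcal F(T)$. It preserves the endpoint, and hence $d_-$.
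\end{lem}

\begin{proof}
A walk that crosses $y=-\frac12$ has a zero, so $|\Gamma|\in\mathcal F(T)$. The
endpoint is preserved because $\Gamma(n)>0$.

Given $\gamma\in\mathcal F(T)$, we construct the unique slalom $\Gamma$ with
$|\Gamma|=\gamma$ from right to left. On $[r_t,n]$, (S3) forces $\Gamma=\gamma$.
Suppose $\Gamma$ is known on $[r_i,n]$, where $i\in[t]$. As $\Gamma(r_i)\ne0$, the
value $\Gamma(s_i)$ must be $\gamma(s_i)$ times the sign of $\Gamma(r_i)$. Now
consider the interval $[r_{i-1},s_i]$.
\begin{itemize}
\item If $\Gamma(s_i)\ge0$, the crossing must go up. This forces $\Gamma=-\gamma$
before the first zero of $\gamma$ in the interval, and $\Gamma=\gamma$ from there on.
\item If $\Gamma(s_i)<0$, the crossing must go down. This forces $\Gamma=\gamma$ up
to the last zero of $\gamma$ in the interval, and $\Gamma=-\gamma$ after it.
\end{itemize}
Each prescription does give a walk with exactly one crossing: the first because
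$\gamma(r_{i-1})>0$, and the second because $\gamma(s_i)>0$. We end with
$\Gamma(1)=\pm1$, and put $\Gamma(0)=0$.
\end{proof}

Let $\theta_j=x^j-x^{-j}$ for $j>0$, and $\theta_j=0$ for $j\le0$. Note that
$z=\theta_1$.

\begin{prop}\label{count}
For every sparse string $T$ of length $n-1$,
\[
D_T\cdot z=(-1)^{r_1+\dots+r_t}\sum_{\gamma\in\mathcal F(T)}(-1)^{d_-(\gamma)}\,\theta_{\gamma(n)} .
\]
\end{prop}

\begin{proof}
Let $j>0$. From $a\cdot\theta_j=zx^j$ and $b\cdot\theta_j=zx^{-j}$ we get
$c\cdot\theta_j=z(x^j+x^{-j})$. We also get $g\cdot\theta_j=z^2\theta_j$ for
$j\ge2$, and $g\cdot\theta_1=z(zx+x^{-2})$. In all cases,
\begin{equation}\label{steps}
c\cdot\theta_j=\theta_{j+1}-\theta_{j-1},\qquad
g\cdot\theta_j=\theta_{j+2}-2\theta_j+\theta_{j-2}.
\end{equation}
Think of $\theta_j$ as a walker at height $j$. Then $c$ makes one step and $g$ makes
two, each down step has weight $-1$, and a walk is discarded unless its height is
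positive at the end of each letter.

Hence $H_k\cdot\theta_j$ is the sum of $(-1)^{d_-(\gamma)}\theta_{\gamma(k)}$ over
the walks $\gamma$ on $[0,k]$ that start at height $j$ and are positive at the times
$k,k-2,k-4,\dots$. Such a walk is never negative, and any walk from $j$ can vanish
only at times congruent to $j$ modulo $2$. So, among the walks of $k$ steps from $j$
that end at a positive height, $H_k$ and $cH_{k-1}$ count the following ones (the
second row is obtained from the first by appending a step):
\[
\begin{array}{c|cc}
 & j+k\text{ even} & j+k\text{ odd}\\ \hline
H_k & \text{strictly positive walks} & \text{nonnegative walks}\\
cH_{k-1} & \text{nonnegative walks} & \text{strictly positive walks}
\end{array}
\]
Subtracting, we see that $G_k$ counts the nonnegative walks that have a zero and end
at a positive height, with the additional sign $(-1)^{j+k}$.

Now regard $z=\theta_1$ as the first step of a lattice path $\gamma$, and apply the
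factors of \eqref{DT} from right to left. The factor $G_{s_i-s_{i-1}}$ extends
$\gamma$ from time $r_{i-1}$ to time $r_i$. Here $j+k\equiv r_i\pmod2$, so it
contributes the sign $(-1)^{r_i}$. It requires that $\gamma$ stay nonnegative, have
a zero in $[r_{i-1},s_i]$, and satisfy $\gamma(r_i)>0$. The last factor $H_{n-r_t}$
extends $\gamma$ to time $n$. Here $j+k\equiv n\pmod2$, so by the table it requires
exactly (S3). Together these are the conditions that define $\mathcal F(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions~\ref{action} and~\ref{cd} and Theorem~\ref{basis},
\[
p_{u,v}-\overline{p_{u,v}}=\sum_{T\in\two^*_s}b(u,v)_T\;D_T\cdot z .
\]
Keep only the positive powers of $x$. On the left this leaves $p_{u,v}$. On the
right, by Proposition~\ref{count} and Lemma~\ref{fold}, it turns $D_T\cdot z$ into
\[
(-1)^{r_1+\dots+r_t}\sum_{\Gamma\in\mathcal{SL}(T)}(-1)^{d_-(\Gamma)}x^{\Gamma(n)}
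=q^{-n/2}\,\Omega_T(q),
\]
where $n=\ell(T)+1$ and we have used $\Gamma(n)=n-2d_-(\Gamma)$. Multiplying by
$q^{\ell(u,v)/2}$ gives the theorem.
\end{proof}

We close with two examples. The proof shows that $\Omega_T$ can be computed from
\eqref{DT} and \eqref{steps} without listing any paths: one replaces $\theta_j$ by
$q^{(n-j)/2}$ in $D_T\cdot\theta_1$. For $T=00100$ we find
$(cg-gc)\cdot\theta_1=-\theta_2$, so $D_T\cdot\theta_1=-\theta_4+2\theta_2$ and
$\Omega_T=-q+2q^2$. This agrees with the three slaloms drawn in \cite[\S5]{BC}.

Next let $u=1234$ and $v=4231$ in the symmetric group $S_4$, so that $\ell(u,v)=5$.
Taking the path counts from \cite[Example~2.4]{BB}, we have
\[
\begin{array}{c|c|l@{\qquad\qquad}c|c|l}
T & b(u,v)_T & \Omega_T & T & b(u,v)_T & \Omega_T\\ \hline
0000 & 1 & 1-4q+5q^2 & 0101 & 8 & q^2\\
0100 & 5 & q-2q^2 & 00 & 2 & 1-2q\\
0010 & 4 & -q+q^2 & 01 & 2 & q\\
0001 & 2 & q-3q^2 & \varepsilon & 1 & 1
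\end{array}
\]
The strings of lengths $4$, $2$ and $0$ contribute $1-q+q^2$, $q(2-2q)$ and $q^2$
respectively. Their sum is the known value $P_{u,v}=1+q$.

\end{document}
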